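\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\KL}{\mathrm{KL}_h}
\newcommand{\ep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\EE}{\mathscr E}
\newcommand{\ft}{f_{\rm t}}
\newcommand{\fb}{f_{\rm b}}

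\begin{document}

\title[Plate theories for multiwell energies]
{From nonlinear elasticity to a hierarchy of plate theories via $\Gamma$-convergence: the case of multiwell energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plate theories are derived from three-dimensional nonlinear elasticity for frame-indifferent energies whose wells lie at a small distance $\ep$ from the rotations. No interfacial energy is added, and the coercivity may be subquadratic. For clamped plates of thickness $h$ we find the $\Gamma$-limit for arbitrary wells and every relation between $\ep$ and $h$. It is a tension-field theory if $\ep\gg h^2$. Otherwise it is a von K\'arm\'an or linearized theory, with a density given by a cell problem in a slab. For free plates with $\ep=h$ we obtain a Kirchhoff theory whenever the relaxed small-strain density is convex. The limits are computed explicitly for martensitic films and nematic elastomers.
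\end{abstract}
\maketitle

\textsc{MSC (2020): 74K20, 49J45, 74B20, 74N15, 76A15}

\textsc{Keywords:} plates, $\Gamma$-convergence, multiwell energies, wrinkling, nematic elastomers

\section{Introduction}

Let a hyperelastic plate with mid-surface $S\subset\RR^2$ and thickness $h$ be deformed by a map $y$. If its strains are of order $\ep$, the natural quantity to study is
\begin{equation}\label{eq:intro}
\frac1{\ep^2h}\int_{S\times(-h/2,h/2)}W(\na y)\,dx,
\end{equation}
where $W$ is the frame-indifferent energy density. A plate theory is a limit of \eqref{eq:intro} as $h$ and $\ep$ tend to zero.

Let us recall how such a limit is found formally. Suppose that $W$ is smooth near $SO(3)$ and vanishes only there, and that $y=z+x_3n$, where $z$ is a surface with unit normal $n$. The in-plane strain is then approximately $\ep(B+tK)$, where $t=x_3/h$, $B$ is the rescaled stretching of $z$ and $K$ is its rescaled curvature. Minimizing over the other strain components gives a quadratic form $Q_2$, and the energy per unit area becomes
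\[
\int_{-1/2}^{1/2}Q_2(B+tK)\,dt=Q_2(B)+\tfrac1{12}Q_2(K).
\]
Friesecke, James and M\"uller \cite{FJM02,FJM06} justified this computation. They obtained Kirchhoff's theory for $\ep=h$, von K\'arm\'an's for $\ep=h^2$, and the linear theory for $\ep\ll h^2$. For clamped plates and $\ep=h^\alpha$, $0<\alpha<2$, Conti, Maggi and M\"uller \cite{CMM} showed that the limit is a relaxation of F\"oppl's membrane theory. These works assume a single well and quadratic coercivity.

The first assumption excludes shape-memory alloys and nematic elastomers. For such materials the theory at strains of order one is well developed \cite{LDR,BJ,CPB}, and a scaling law is known for two strongly incompatible wells \cite{ChM}. The derivations of lower-energy plate theories known to us remove the microstructure in one way or another. The nematic director is prescribed in \cite{AD} and its gradient is penalized in \cite{BGNPP}. In the hierarchy of \cite{Tol}, a second-gradient term selects one well. The results of \cite{Ho08,CL} start from geometrically linear models. To the best of our knowledge, it has remained open what replaces the theories of \cite{FJM02,FJM06,CMM} when the material is free to form microstructure.

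In this paper we solve this problem for clamped plates. As in the geometric linearization of bulk materials by Schmidt \cite{Sch08} and by Agostiniani, Blass and Koumatos \cite{ABK}, we take densities $W_\ep$ with wells at distance $O(\ep)$ from $SO(3)$, and we assume that $\ep^{-2}W_\ep(I+\ep\,\cdot)$ converges to a function $V$. No compatibility or convexity is required. Away from the wells we only ask for growth of order $p>1$, as in \cite{ADD,ABK}. The outcome is as follows (Theorem~\ref{thm:main}).
\begin{itemize}
\item If $\ep\gg h^2$, wrinkles and microstructure form together. The limit is a tension-field theory, and its stress-free strains are those lying below the \emph{convex hull} of the in-plane wells. Incompatibility between the wells has no effect on this set.
\item If $\ep=O(h^2)$, the limit is of von K\'arm\'an type, and its density $f(B,K)$ is given by a cell problem in a slab. Microstructure on the scale of the thickness survives, so $f$ cannot in general be computed from the plane-stress reduction of $V$.
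\end{itemize}
For free plates with $\ep=h$ we derive a Kirchhoff theory when the relaxation of $V$ is convex (Theorem~\ref{thm:bending}). This covers nematic elastomers and martensites with pairwise compatible variants. We do not settle the bending of free plates without this convexity.

Our starting point is the method of \cite{ABK}. There one discards a small set on which the strain is large, and a truncation recovers square equiintegrability although only $L^p$ bounds are available. The main new difficulty arises for $\ep\gg h^2$. In this regime the energy controls the linear strain only from above, and the usual truncations of the displacement turn concentrated compression into costly tension. We truncate the \emph{stresses} instead. Admissible stresses have convex Airy potentials, and these can be truncated without losing convexity (Lemma~\ref{lem:onesided}). Convex potentials are used for wrinkling in \cite{Tob}, and the construction we apply to them comes from \cite{ALM}; see also \cite{AH}. For $\ep=O(h^2)$ we combine the truncation of \cite{ABK} with a decomposition of plate displacements in the manner of \cite{Gri}, as is done for quadratic energies in \cite{Vel}.

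Section~\ref{sec:main} contains the hypotheses and the statements, which are applied in Section~\ref{sec:appl}. Clamped plates are treated in Section~\ref{sec:proofs} and free plates in Section~\ref{sec:bending}. The Appendix lists the results we quote and proves some auxiliary lemmas.

\section{Main results}\label{sec:main}

We write $\Sym^k$ for the symmetric $k\times k$ matrices, ordered as quadratic forms, and $\Sym^2_+$ for the positive semidefinite ones in $\Sym^2$. Matrices in $\Sym^2$ are regarded as elements of $\Sym^3$ by adding zeros. We denote by $E'$ the upper left $2\times2$ block of $E$, and by $E^+$ the positive part of $E$. Further, $a\odot b:=\sym(a\otimes b)$, $e(u):=\sym\na u$ and $\TT:=\RR^2/\mathbb Z^2$. The constants $c,C>0$ may change from line to line.

Let $S\subset\RR^2$ be a bounded Lipschitz domain with $\lambda\overline S\subset S$ for $0\le\lambda<1$; as in \cite{CMM}, it is thus strictly star-shaped. Set $J:=(-\frac12,\frac12)$ and $\Om:=S\times J$. We write $x=(x',x_3)$ and $\na_h:=(\na',h^{-1}\pa_3)$, and a bar denotes the average over $x_3\in J$. We fix a sequence $h\to0$ and numbers $\ep=\ep_h\to0$ such that
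\[
\gamma:=\lim_{h\to0}\ep/h^2\in[0,\infty]
\]
exists.

Fix $1<p<2$, and let $g_p(t):=t^2/2$ for $0\le t\le1$ and $g_p(t):=t^p/p+1/2-1/p$ for $t\ge1$. The densities $W_\ep:\RR^{3\times3}\to[0,\infty]$ are Borel and frame-indifferent, and satisfy
\begin{gather}
W_\ep(F)\ge c\,g_p\big(\dist(F,SO(3))\big)-C\ep^2,\label{eq:H1}\\
\ep^{-2}W_\ep(I+\ep E)\to V(E)\quad\text{locally uniformly in }E\in\Sym^3,\label{eq:H2}
\end{gather}
where $V$ is continuous and $V(E)\le C(1+|E|^2)$. These conditions hold for the energies of \cite{Sch08,ABK}. They allow wells of different heights, and the constraint $\det F>0$. They imply $V(E)\ge c|E|^2-C$. After rescaling the thickness, \eqref{eq:intro} becomes
\[
\EE_h(y):=\frac1{\ep^2}\int_\Om W_\ep(\na_hy)\,dx,\qquad y\in W^{1,p}(\Om,\RR^3).
\]
We call $y$ \emph{clamped} if $y(x)=(x',hx_3)$ on $\pa S\times J$. Its rescaled displacements are
\[
u_h:=\frac{\overline{y'}-x'}{\ep},\qquad
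v_h:=\begin{cases}\ep^{-1/2}\,\overline{y_3}&\text{if }\gamma=\infty,\\ h\ep^{-1}\,\overline{y_3}&\text{if }\gamma<\infty,\end{cases}
\]
extended by zero to $\RR^2$.

We now define the limiting densities. The superscript $qce$ denotes the quasiconvex envelope on linear strains (see Subsection~\ref{sub:quoted}). For $E\in\Sym^2$ set
\[
V_2(E):=\min_{b\in\RR^3}V(E+b\odot e_3),\qquad
V_+(E):=\min_{P\in\Sym^2_+}V_2(E+P),\qquad \ft:=V_+^{qce}.
\]
For $B,K\in\Sym^2$ set
\begin{equation}\label{eq:cell}
f(B,K):=\inf_{L>0}\,\inf_\psi\fint_{(0,L)^2\times J}V\big(B+x_3K+e(\psi)\big)\,dx,
\end{equation}
where $\psi\in C^\infty(\RR^2\times\overline J,\RR^3)$ is $L$-periodic in $x_1$ and $x_2$.

For $\gamma<\infty$, let $\mathcal A_\gamma:=W^{1,2}_0(S,\RR^2)\times W^{2,2}_0(S)$ and
\[
\EE_\gamma(u,v):=\int_Sf\Big(e(u)+\frac\gamma2\na v\otimes\na v,\,-\na^2v\Big)dx'.
\]
For $u\in BD(\RR^2)$, let $e(u)$ be the density of the absolutely continuous part of $\sym Du$, and let $e^s(u)$ be the singular part. The set $\mathcal A_\infty$ consists of the pairs $(u,v)\in BD(\RR^2)\times W^{1,2}_0(S)$ with $u=0$ outside $S$ and $e^s(u)\le0$. On it we put
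\[
\EE_\infty(u,v):=\int_S\ft\Big(e(u)+\frac12\na v\otimes\na v\Big)dx'.
\]
In every case $\EE_\gamma:=+\infty$ outside $\mathcal A_\gamma$. The loads are represented by $\mathscr L(u,v):=\int_Sl\cdot(u,v)\,dx'$, with $l\in L^\infty(S,\RR^3)$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H1} and \eqref{eq:H2}, let $\gamma\in[0,\infty]$, and set
\[
m_h:=\inf\big\{\EE_h(y)-\mathscr L(u_h,v_h):\ y\text{ clamped}\big\}.
\]
Then $m_h\to m:=\min_{\mathcal A_\gamma}(\EE_\gamma-\mathscr L)$. If $y_h$ are clamped and $\EE_h(y_h)-\mathscr L(u_h,v_h)-m_h\to0$, then a subsequence of $(u_h,v_h)$ converges in $L^1$ to a minimizer of $\EE_\gamma-\mathscr L$.
\end{theorem}

\begin{remark}
If $V$ is a quadratic form, then $f(B,K)=V_2(B)+\frac1{12}V_2(K)$ and $\ft=V_+$. We then recover the functionals of \cite{FJM06} and \cite{CMM}, now under weak coercivity.
\end{remark}

Theorem~\ref{thm:main} rests on the following two statements.

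\begin{proposition}[Equicoercivity]\label{prop:cpt}
For small $h$ and every clamped $y$,
\[
\|u_h\|_{L^1}+\|v_h\|_{L^1}\le C\big(1+\EE_h(y)\big)^{1/p}.
\]
If $y_h$ are clamped and $\EE_h(y_h)\le C$, then a subsequence of $(u_h,v_h)$ converges in $L^1$ to an element of $\mathcal A_\gamma$.
\end{proposition}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Let $\gamma\in[0,\infty]$ and $(u,v)\in L^1(S,\RR^3)$. If $y_h$ are clamped and $(u_h,v_h)\to(u,v)$ in $L^1$, then $\liminf_h\EE_h(y_h)\ge\EE_\gamma(u,v)$. There is such a sequence with $\EE_h(y_h)\to\EE_\gamma(u,v)$.
\end{theorem}

The density $\ft$ is defined through a quasiconvex envelope, but its zero set is always explicit.

\begin{corollary}\label{cor:zero}
The sublevel sets of $\ft$ are convex. If $\mathcal M:=\{V=0\}$ is not empty and $\mathcal M':=\{U':U\in\mathcal M\}$, then
\[
\{\ft=0\}=\conv\mathcal M'-\Sym^2_+.
\]
\end{corollary}

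We turn to free plates. Let $\mathcal I$ be the set of $z\in W^{2,2}(S,\RR^3)$ with $\na z^T\na z=I$. For such $z$ put $n:=\pa_1z\times\pa_2z$ and $K_z:=\na z^T\na n$. Define
\[
\widehat V_2(E):=\min_{b\in\RR^3}V^{qce}(E+b\odot e_3),\qquad
\fb(K):=\min_{B\in\Sym^2}\int_J\widehat V_2(B+tK)\,dt.
\]

\begin{theorem}[Bending]\label{thm:bending}
Assume \eqref{eq:H1} and \eqref{eq:H2} with $\ep=h$, and suppose that $V^{qce}$ is convex. Every sequence with $\EE_h(y_h)\le C$ and $\int_\Om y_h\,dx=0$ has a subsequence converging in $W^{1,p}$ to some $z\in\mathcal I$. The functionals $\EE_h$, without boundary conditions, $\Gamma$-converge in $L^1(\Om,\RR^3)$ to the functional equal to
\[
\int_S\fb(K_z)\,dx'\quad\text{for }z\in\mathcal I,
\]
and to $+\infty$ elsewhere.
\end{theorem}

When $V^{qce}$ is convex the cell problem can be solved, and by Lemma~\ref{lem:dens}
\begin{equation}\label{eq:fconvex}
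f(B,K)=\int_J\widehat V_2(B+tK)\,dt.
\end{equation}
In general no formula in terms of $V_2$ alone is possible, as the next example shows.

\begin{remark}
For $M\in\{0,1\}$ let $U_M:=e_1\otimes e_1+Me_3\otimes e_3$ and $V(E):=\min_\pm|E\mp U_M|^2$. Then $V_2$ does not depend on $M$. Let $K:=e_1\otimes e_1$. For $M=0$ the wells are compatible, and \eqref{eq:fconvex} gives $f(0,K)=0$. We claim that $f(0,K)>0$ for $M=1$.

Write $E:=x_3K+e(\psi)=\chi U_1+r$ with $\chi=\pm1$ and $|r|^2=V(E)$. The identity $\pa_{33}E_{11}+\pa_{11}E_{33}=2\pa_{13}E_{13}$ shows that, in each plane $x_2=$ const, $\Delta\chi$ is a combination of second derivatives of $r$. On a square $D=(a,a+1)\times J$ in this plane, $\chi$ is therefore within $C\|r\|_{L^2(D)}$ of a harmonic function. A harmonic function with values $\pm1$ is constant, so compactness gives
\[
\Big|\int_Dx_3\chi\Big|\le\frac1{48}+C\int_D|r|^2.
\]
The mean of $x_3E_{11}$ is $\frac1{12}$. Averaging over $a$ and $x_2$, we find $\frac1{12}\le\frac1{48}+Cs+\sqrt s$, where $s$ is the mean of $V(E)$. This proves the claim.
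\end{remark}

\section{Application to martensitic films and nematic elastomers}\label{sec:appl}

\subsection{Wells with common elastic moduli}
Let $W\ge c\,g_p(\dist(\cdot,SO(3)))$ be a frame-indifferent density, of class $C^2$ near $I$, with $W(I)=0$. Given a nonempty compact set $\mathcal M\subset\Sym^3$ of transformation strains, consider
\[
W_\ep(F):=\inf_{U\in\mathcal M}W\big(F(I+\ep U)^{-1}\big).
\]
We have $\dist(F(I+\ep U)^{-1},SO(3))\ge\frac12\dist(F,SO(3))-C\ep$, which gives \eqref{eq:H1}. Taylor's formula gives \eqref{eq:H2} with
\begin{equation}\label{eq:Vmin}
V(E)=\min_{U\in\mathcal M}Q(E-U),\qquad Q(E):=\tfrac12D^2W(I)[E]^2.
\end{equation}
Put $Q_2(E):=\min_bQ(E+b\odot e_3)$, so that $V_2(E)=\min_{U\in\mathcal M'}Q_2(E-U)$.

\begin{theorem}\label{thm:mart}
Let $V$ be given by \eqref{eq:Vmin}, with $Q$ positive definite on $\Sym^3$. For every $\mathcal M$,
\begin{equation}\label{eq:ftexpl}
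\ft(E)=\min\big\{Q_2(E-U):\ U\in\conv\mathcal M'-\Sym^2_+\big\}.
\end{equation}
If $\mathcal M$ is finite and the difference of any two of its elements has the form $a\odot b$, then $V^{qce}$ is convex. In that case Theorem~\ref{thm:bending} and \eqref{eq:fconvex} hold with
\begin{equation}\label{eq:Vhat}
\widehat V_2(E)=\min_{U\in\conv\mathcal M'}Q_2(E-U).
\end{equation}
\end{theorem}

Formula \eqref{eq:ftexpl} applies, for instance, to the twelve monoclinic variants of NiTi, which are not pairwise compatible. The second part applies to the cubic-to-tetragonal transformation.

\begin{proof}
The right side of \eqref{eq:ftexpl} is convex, nondecreasing and below $V_2$. It is therefore below $V_+$, and below $\ft$. Conversely, $\sqrt{V_2(E+Z)}\le\sqrt{V_2(U+Z)}+\sqrt{Q_2(E-U)}$ for all $E,U,Z$. By \eqref{eq:ftcone} and Minkowski's inequality,
\[
\sqrt{\ft(E)}\le\sqrt{\ft(U)}+\sqrt{Q_2(E-U)},
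\]
and Corollary~\ref{cor:zero} yields \eqref{eq:ftexpl}.

For pairwise compatible wells, every point of $\conv\mathcal M$ is the average of a laminate supported on $\mathcal M$ \cite{Bh}. Hence $V^{qce}=0$ on $\conv\mathcal M$. The same two inequalities, now in $\Sym^3$, give $V^{qce}(E)=\min_{U\in\conv\mathcal M}Q(E-U)$.
\end{proof}

\subsection{Nematic elastomers}
For $F$ with positive determinant, the compressible model studied in \cite[Section~3]{ABK} is
\[
W_\ep(F)=\min_{|n|=1}\frac\mu2\bigg[\frac{\tr(F^TL_{n,\ep}^{-1}F)}{(\det F)^{2/3}}-3\bigg]+W_{\rm vol}(\det F),
\]
where $L_{n,\ep}:=(1+\ep)^2n\otimes n+(1+\ep)^{-1}(I-n\otimes n)$; otherwise $W_\ep(F)=+\infty$. Under the assumptions made there on $W_{\rm vol}$, it is shown that \eqref{eq:H1} holds with $p=3/2$, and that \eqref{eq:H2} holds with $V$ as in \eqref{eq:Vmin}. Here
\[
\mathcal M=\Big\{\tfrac12(3n\otimes n-I):|n|=1\Big\},\qquad Q(E)=\mu|E|^2+\tfrac\lambda2(\tr E)^2,
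\]
and $\lambda:=W_{\rm vol}''(1)-\frac23\mu$. Cesana \cite{Ce} proved that $V^{qce}(E)=\min_{U\in\conv\mathcal M}Q(E-U)$. This function is convex, and \eqref{eq:Vhat} holds. All our results therefore apply.

\begin{theorem}\label{thm:nematic}
For the nematic elastomer model with $\lambda\ge0$,
\[
\{\ft=0\}=\big\{E\in\Sym^2:\ E\le I,\ \tr E\le\tfrac12\big\}.
\]
For $\ep=h$, the bending energy of $z\in\mathcal I$ is
\[
\frac{\mu(\mu+\lambda)}{6(2\mu+\lambda)}\int_S\frac{\big(|K_z|-\frac32\big)_+^3}{|K_z|}\,dx',
\]
the integrand being zero where $K_z=0$.
\end{theorem}

Thus the sheet bends at no cost up to a critical curvature, beyond which the energy starts to grow cubically.

\begin{proof}
We have $\conv\mathcal M'=\{\frac32N-\frac12I:N\in\Sym^2_+,\ \tr N\le1\}$. A matrix with eigenvalues $s_1,s_2$ lies below an element of this set if and only if $\sum_i\max\{s_i,-\frac12\}\le\frac12$. This proves the first claim.

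Next, $Q_2(E)=\mu(|E|^2+\vartheta(\tr E)^2)$ with $\vartheta:=\lambda/(2\mu+\lambda)\ge0$. Since $\det K_z=0$, isotropy allows us to take $K=\kappa e_1\otimes e_1$ with $\kappa>0$. Let $B:={\rm diag}(\frac14,-\frac12)$ and $s(t):={\rm sign}(t)\,(|t|\kappa-\frac34)_+$. Then
\[
U(t):=B+tK-s(t)\,e_1\otimes e_1\in\conv\mathcal M'.
\]
This matrix corresponds to $N=e_1\otimes e_1$ when $s(t)>0$, and to $N=0$ when $s(t)<0$. In both cases it maximizes $U\mapsto\Sigma(t):U$ on $\conv\mathcal M'$, where
\[
\Sigma(t):=DQ_2\big(s(t)e_1\otimes e_1\big)=2\mu s(t)\,{\rm diag}(1+\vartheta,\vartheta).
\]
Hence $U(t)$ is optimal in \eqref{eq:Vhat}, and $D\widehat V_2(B+tK)=\Sigma(t)$. As $\Sigma$ is odd, $B$ is a critical point of the convex problem defining $\fb(K)$. Therefore
\[
\fb(K)=\mu(1+\vartheta)\int_Js(t)^2dt=\mu(1+\vartheta)\frac{(\kappa-\frac32)_+^3}{12\kappa}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

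We call a sequence $X_h$ \emph{tame} if it is the sum of a bounded sequence in $L^2$ and a sequence tending to zero in $L^p$. This is the case if $\int g_p(\ep|X_h|)\le C\ep^2$, as one sees by splitting at $|X_h|=1/\ep$. We call $X_h$ \emph{$2$-equiintegrable} if $|X_h|^2$ is equiintegrable. For such a sequence, Vitali's theorem gives
\begin{equation}\label{eq:vitali}
\|X_h-Y_h\|_{L^2}\to0\quad\Longrightarrow\quad\int\big(V(X_h)-V(Y_h)\big)\to0,
\end{equation}
and likewise for $V_2$. We pass to subsequences without relabeling.

Given $y$, let $d:=\dist(\na_hy,SO(3))$ and $N:=1+\EE_h(y)$. Since $\ep^{-2}g_p(t)\ge c((t/\ep)^p-1)$, condition \eqref{eq:H1} yields
\begin{equation}\label{eq:dbound}
\int_\Om g_p(d)\,dx\le C\ep^2N,\qquad\|d\|_{L^p(\Om)}\le C\ep N^{1/p}.
\end{equation}
Clamped maps are extended by $(x',hx_3)$ to $\RR^2\times J$. We fix an even mollifier $\rho$ supported in the disc of radius $\frac12$, and set $\rho_h:=h^{-2}\rho(\cdot/h)$. The first lemma is the approximation by rotations of \cite{FJM02}, with mixed growth.

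\begin{lemma}\label{lem:rot}
Let $S'\Subset S$ and let $h$ be small depending on $S'$. For every $y$ there are $\widehat R:S'\to SO(3)$ and a smooth matrix field $R$ on $S'$ with $|R|\le C$ such that
\[
\int_{S'\times J}g_p(|\na_hy-\widehat R|)\,dx+\int_{S'}\big(|R-\widehat R|^2+h^2|\na R|^2\big)dx'\le C\ep^2N,
\]
with $C$ independent of $S'$. If $y$ is clamped we may take $S'=\RR^2$, with $R=\widehat R=I$ outside a fixed bounded set.
\end{lemma}

\begin{proof}
For $a\in h\mathbb Z^2$, let $D_a$ and $D_a^*$ be the squares with center $a$ and sides $h$ and $3h$. We apply (Q1) of the Appendix in the unscaled box $D_a^*\times hJ$. It gives $R_a\in SO(3)$ with
\[
\int_{D_a^*\times J}g_p(|\na_hy-R_a|)\le C\int_{D_a^*\times J}g_p(d).
\]
Recall that $g_p(s+t)\le C(g_p(s)+g_p(t))$, and that $t^2\le Cg_p(t)$ for bounded $t$. So, if $D_a$ and $D_{a'}$ touch,
\[
h^2|R_a-R_{a'}|^2\le C\int_{(D_a^*\cup D_{a'}^*)\times J}g_p(d).
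\]
Set $\widehat R:=R_a$ on $D_a$ and $R:=\rho_h*\widehat R$. On $D_a$, both $|R-\widehat R|$ and $h|\na R|$ are bounded by $C\max_{a'}|R_a-R_{a'}|$. Summing over $a$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cpt}]
\emph{Step 1. Estimates on layers.} Put
\[
U:=\frac{y'-x'}\ep,\qquad Y:=\frac{y_3-hx_3}{\sqrt\ep}.
\]
On almost every layer $S\times\{t\}$ these functions belong to $W^{1,p}_0(S)$. For a unit vector $\xi\in\RR^2$ we have $|\na'y\,\xi|\le1+d$. Writing $e(U):=\sym\na'U$, we deduce
\begin{equation}\label{eq:onesided}
e(U)\le\frac d\ep\,I.
\end{equation}
Since $e(U)$ has mean zero on the layer, it follows that $\|e(U)\|_{L^1(S)}\le C\|d\|_{L^1(S)}/\ep$. By \eqref{eq:dbound}, $\|u_h\|_{BD}\le CN^{1/p}$.

Let $O(x)$ be a rotation nearest to $\na_hy(x)$. Its third column is the cross product of the first two, so $|O-I|^2\le C(2-O_{11}-O_{22})$. The function $2-\pa_1y_1-\pa_2y_2$ has mean zero on the layer. Therefore
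\begin{equation}\label{eq:layer}
|\na_hy-O|=d,\qquad\|O-I\|^2_{L^2(S)}\le C\|d\|_{L^1(S)}\quad\text{on a.e.\ layer}.
\end{equation}
In particular $\|\na_hy-I\|_{L^p(\Om)}\le C\sqrt\ep\,N^{1/p}$.

\emph{Step 2. The case $\gamma=\infty$.} Here $v_h=\overline Y$, and Step 1 gives $\|v_h\|_{W^{1,p}}\le CN^{1/p}$. If $N$ is bounded, we may assume $(u_h,v_h)\to(u,v)$ in $L^1$, with $u\in BD(\RR^2)$. By \eqref{eq:layer}, $\na v_h$ is tame, so $v\in W^{1,2}_0(S)$. Averaging \eqref{eq:onesided} and passing to the limit, we see that $\sym Du$ is bounded above by an $L^p$ function. Hence $e^s(u)\le0$.

For later use, note that $\|\pa_3U_h\|_{L^1}\le Ch/\sqrt\ep\to0$ and $\|\pa_3Y_h\|_{L^1}\le Ch$. Thus
\begin{equation}\label{eq:UY}
(U_h,Y_h)\to(u,v)\quad\text{in }L^1(\Om).
\end{equation}

\emph{Step 3. The case $\gamma<\infty$.} With $R_h$ from Lemma~\ref{lem:rot}, set
\[
\vph_h:=\frac{y_h-(x',hx_3)}\ep,\qquad G_h:=\frac{\na_hy_h-R_h}\ep,\qquad A_h:=\frac h\ep(R_h-I).
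\]
Then, for $\alpha=1,2$,
\begin{equation}\label{eq:GA}
\na_h\vph_h=G_h+\frac{A_h}h,\qquad\pa_\alpha v_h=(A_h+h\overline{G_h})_{3\alpha}.
\end{equation}
The lemma gives $\|G_h\|_{L^p}+\|A_h\|_{W^{1,2}}\le CN^{1/p}$, and the bound on $v_h$ follows.

Let $N$ be bounded. Then $G_h$ is tame, and we may assume $A_h\rightharpoonup A$ in $W^{1,2}$. For a rotation $O$ one has $\sym(O-I)=-\frac12(O-I)^T(O-I)$. Applying this to $\widehat R_h$, we get
\begin{equation}\label{eq:symA}
\frac{\|\sym A_h\|_{L^2}}h\le\frac C\ep\|R_h-\widehat R_h\|_{L^2}+\frac{C\ep}{h^2}\|A_h\|_{L^4}^2\le C.
\end{equation}
Hence $e(u_h)$ is tame. So is $\na u_h$, which is obtained from $e(u_h)$ by a Fourier multiplier bounded on $L^p$ and on $L^2$. Thus $u_h\rightharpoonup u$ in $W^{1,p}$ with $u\in W^{1,2}_0(S,\RR^2)$. By \eqref{eq:GA}, $v_h\to v$ in $W^{1,p}(\RR^2)$ with $\pa_\alpha v=A_{3\alpha}$, so $v\in W_0^{2,2}(S)$. Finally, $A$ is skew by \eqref{eq:symA}, and $A'=\lim h\na u_h=0$. Therefore
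\begin{equation}\label{eq:ATA}
A^TA=\na v\otimes\na v+|\na v|^2e_3\otimes e_3.\qedhere
\end{equation}
\end{proof}

Three more lemmas are needed for Theorem~\ref{thm:gamma}. For $F\in\RR^{3\times3}$, write $\Gamma_\ep(F):=(F^TF-I)/(2\ep)$. Frame indifference, polar decomposition and \eqref{eq:H2} show that, for every $\Lambda>0$,
\begin{equation}\label{eq:lin}
\sup\big\{|\ep^{-2}W_\ep(F)-V(\Gamma_\ep(F))|:\ \dist(F,SO(3))\le\Lambda\ep\big\}\to0.
\end{equation}
The next statement is the form in which we use the method of \cite[Sections 4 and 5]{ABK}.

\begin{lemma}\label{lem:good}
Let $\omega$ be $\Om$ or $S$, and let $F_h:\omega\to\RR^{3\times3}$ satisfy $\int_\omega W_\ep(F_h)\le C\ep^2$. Along a subsequence there are sets $\omega_h\subset\omega$ with $|\omega\setminus\omega_h|\to0$ such that $X_h:=1_{\omega_h}\Gamma_\ep(F_h)$ is $2$-equiintegrable and
\[
\frac1{\ep^2}\int_\omega W_\ep(F_h)\ge\int_\omega V(X_h)-o(1).
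\]
\end{lemma}

\begin{proof}
The sequence $\delta_h:=\dist(F_h,SO(3))/\ep$ is tame. Choose $\Lambda_h\to\infty$ so slowly that $\ep\Lambda_h\le1$, that \eqref{eq:lin} holds with $\Lambda=\Lambda_h$, and that Lemma~\ref{lem:trunc} applies to $\delta_h$. On $\omega_h:=\{\delta_h\le\Lambda_h\}$ we have $|\Gamma_\ep(F_h)|\le C\delta_h$. Outside $\omega_h$ we use $W_\ep\ge0$ and $V(0)<\infty$.
\end{proof}

Consider now the convex cone
\[
\mathcal C:=\big\{e(\vph)+P:\ \vph\in C^\infty(\TT,\RR^2),\ P\in C^\infty(\TT,\Sym_+^2)\big\}.
\]
By Lemma~\ref{lem:dens},
\begin{equation}\label{eq:ftcone}
\ft(E)=\inf_{Z\in\mathcal C}\int_\TT V_2(E+Z)\,dx.
\end{equation}
The following lemma removes an error that is small only in $L^1$ from a one-sided constraint.

\begin{lemma}\label{lem:onesided}
Let $Z_j:\TT\to\Sym^2$ be $2$-equiintegrable. Suppose that
\[
e(w_j)\le Z_j+r_jI\quad\text{a.e.},
\]
where $w_j\in W^{1,1}(\TT,\RR^2)$ and $r_j\to0$ in $L^1(\TT)$. Then $\dist_{L^2}(Z_j,\mathcal C)\to0$.
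\end{lemma}

\begin{proof}
\emph{Step 1. Duality.} The dual cone of $\mathcal C$ in $L^2$ consists of the divergence-free fields $\sigma:\TT\to\Sym^2_+$. Therefore
\begin{equation}\label{eq:dual}
\dist_{L^2}(Z_j,\mathcal C)=\sup_\sigma\Big(-\int_\TT\sigma:Z_j\Big),
\end{equation}
where $\sigma$ ranges over such fields with $\|\sigma\|_{L^2}\le1$. By mollification, smooth $\sigma$ suffice. Fix one. Then $\sigma=\cof\na^2\chi$ for a smooth convex function $\chi$ on $\RR^2$, and $\chi(\cdot+m)-\chi$ is an affine function $a_m$ for every $m\in\mathbb Z^2$.

\emph{Step 2. Truncation of $\chi$.} For $\lambda>0$, let $T$ be the set of points $x$ such that $\fint_{B_r(x)}\Delta\chi\le\lambda$ for all $r>0$. This set is closed and periodic. Since $\Delta\chi=\tr\sigma$, the maximal theorem gives $|\TT\setminus T|\le C\lambda^{-2}$. We take $\lambda$ larger than an absolute constant, so that $T\neq\emptyset$.

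For $x\in T$, let $\ell_x$ be the tangent affine function of $\chi$ at $x$. The mean of $\chi-\ell_x$ over $\pa B_r(x)$ equals
\[
\int_0^r\frac1{2\pi s}\int_{B_s(x)}\Delta\chi\,ds\le\frac{\lambda r^2}4.
\]
The function $\chi-\ell_x$ is convex and nonnegative. So for $|z-x|=r$,
\[
(\chi-\ell_x)(z)\le\fint_{B_r(z)}(\chi-\ell_x)\le4\fint_{B_{2r}(x)}(\chi-\ell_x)\le2\lambda r^2.
\]
Define
\[
q(z):=\inf_{x\in T}\big(\ell_x(z)+2\lambda|z-x|^2\big),
\]
and let $\chi^\lambda$ be the convex envelope of $q$. Then $\chi\le\chi^\lambda\le q$, with equalities on $T$.

Since $q-2\lambda|\cdot|^2$ is concave, for all $z,k\in\RR^2$ we have
\[
\chi^\lambda(z+k)+\chi^\lambda(z-k)-4\lambda|k|^2\le q(z+k)+q(z-k)-4\lambda|k|^2\le2q(z).
\]
The left side is convex in $z$, so it is at most $2\chi^\lambda(z)$. Hence $0\le\na^2\chi^\lambda\le4\lambda I$. Moreover $q(\cdot+m)=q+a_m$, and the same identity holds for $\chi^\lambda$.

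It follows that $\sigma^\lambda:=\cof\na^2\chi^\lambda$ is periodic and divergence-free, and that $0\le\sigma^\lambda\le4\lambda I$. Since $\chi^\lambda=\chi$ on $T$, we also have $\sigma^\lambda=\sigma$ a.e.\ on $T$. In particular,
\[
\|\sigma-\sigma^\lambda\|_{L^2}\le1+C\lambda|\TT\setminus T|^{1/2}\le C.
\]

\emph{Step 3. Conclusion.} We have $\int_\TT\sigma^\lambda:e(w_j)=0$, so the hypothesis gives $\int_\TT\sigma^\lambda:Z_j\ge-8\lambda\|r_j\|_{L^1}$. Hence
\[
-\int_\TT\sigma:Z_j\le8\lambda\|r_j\|_{L^1}+C\sup_{|D|\le C\lambda^{-2}}\|Z_j\|_{L^2(D)}.
\]
The right side does not depend on $\sigma$. We insert this in \eqref{eq:dual}, and let first $j\to\infty$ and then $\lambda\to\infty$.
\end{proof}

All our recovery sequences come from the following construction.

\begin{lemma}\label{lem:recovery}
Let $z_h\in C^\infty(\overline S,\RR^3)$ be immersions with unit normals $n_h$, directed as $\pa_1z_h\times\pa_2z_h$. Suppose that, uniformly on $\overline S$,
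\[
\frac{\na z_h^T\na z_h-I}{2\ep}\to B,\qquad\frac h\ep\na z_h^T\na n_h\to K,\qquad h\na^2z_h\to0.
\]
For every $\kappa>0$ there are maps $y_h=z_h+hx_3n_h+O(\ep h)$, where the last term vanishes near $\pa S\times J$, such that
\[
\limsup_{h\to0}\EE_h(y_h)\le\int_Sf(B,K)\,dx'+\kappa.
\]
\end{lemma}

\begin{proof}
Each test function in \eqref{eq:cell} defines a continuous function of $(B,K)$. By Lindel\"of's theorem, countably many test functions $\psi_j$ give the same infimum for all $(B,K)$. Let $\Phi_j(x')$ be the cell average corresponding to $\psi_j$ and to $(B(x'),K(x'))$. By monotone convergence, there is $k$ with
\[
\int_S\min_{j\le k}\Phi_j\le\int_Sf(B,K)+\frac\kappa2.
\]
Partition $S$ into Borel sets $S_1,\dots,S_k$ such that $\Phi_j$ attains this minimum on $S_j$. Choose compact sets $C_j\subset S_j$, and functions $\zeta_j\in C_c^\infty(S,[0,1])$ with disjoint supports and $\zeta_j=1$ on $C_j$. With $F_h:=(\na z_h,n_h)$, set
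\[
y_h:=z_h+hx_3n_h+\ep h\,F_h\sum_{j\le k}\zeta_j(x')\,\psi_j(x'/h,x_3).
\]
Then $\dist(\na_hy_h,SO(3))\le C\ep$. Using $n_h^T\na n_h=0$ and $h\na F_h\to0$, we find that, uniformly,
\[
\Gamma_\ep(\na_hy_h)=B+x_3K+\sum_{j\le k}\zeta_j\,e(\psi_j)(x'/h,x_3)+o(1).
\]
By \eqref{eq:lin} and periodic averaging,
\[
\limsup_{h\to0}\EE_h(y_h)\le\sum_{j\le k}\int_{C_j}\Phi_j+C\Big|S\setminus\bigcup_jC_j\Big|.
\]
Here $C$ does not depend on the sets $C_j$, so the last term can be made smaller than $\kappa/2$.
\end{proof}

Below, $\EE''(u,v)$ denotes the infimum of $\limsup_h\EE_h(y_h)$ over clamped sequences with $(u_h,v_h)\to(u,v)$ in $L^1$. By diagonal arguments, this infimum is attained and $\EE''$ is lower semicontinuous in $L^1$. For the lower bounds we may assume that $\EE_h(y_h)$ has a finite limit. Then $(u,v)\in\mathcal A_\gamma$ by Proposition~\ref{prop:cpt}.

\begin{proof}[Proof of Theorem~\ref{thm:gamma} for $\gamma=\infty$]
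We write $E(u,v):=e(u)+\frac12\na v\otimes\na v$.

\emph{Step 1. Reduction to one layer.} Let
\[
\eta_h(t):=\|(U_h,Y_h)(\cdot,t)-(u,v)\|_{L^1(S)},\qquad s_h^2:=h+\int_J\eta_h\,dt.
\]
By \eqref{eq:UY}, $s_h\to0$. We choose a layer $t_h$ on which \eqref{eq:onesided} and \eqref{eq:layer} hold and
\[
\frac1{\ep^2}\int_SW_\ep(\na_hy_h(x',t_h))\,dx'+\frac{\eta_h(t_h)}{s_h}\le\EE_h(y_h)+s_h.
\]
In Steps 1 and 2, all functions are restricted to this layer. Then $(U_h,Y_h)\to(u,v)$ in $L^1(S)$, and $d_h/\ep$ and $\na Y_h$ are bounded in $L^p(S)$.

Take $\omega_h$ and $X_h$ from Lemma~\ref{lem:good} with $\omega=S$, and let $(\nu_x)$ be the Young measure of $X_h'$. Since $V(X)\ge V_2(X')$,
\begin{equation}\label{eq:YM1}
\lim_{h\to0}\EE_h(y_h)\ge\int_S\langle\nu_x,V_2\rangle\,dx.
\end{equation}
For every $b\in\RR^2$ we have, on $\omega_h$,
\[
X_h'=e(U_h)+\frac\ep2\na U_h^T\na U_h+\frac12\na Y_h\otimes\na Y_h\ge e(U_h)+b\odot\na Y_h-\frac12b\otimes b.
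\]
Outside $\omega_h$ we use \eqref{eq:onesided}. Altogether,
\begin{equation}\label{eq:key}
e(U_h+Y_hb)-\tfrac12b\otimes b\le X_h'+r_hI\quad\text{in }S,
\end{equation}
where $r_h:=(d_h/\ep+|b||\na Y_h|)1_{S\setminus\omega_h}$ tends to zero in $L^1(S)$.

\emph{Step 2. The lower bound.} Let $\Theta_m(X):=(|X|^2-m)_+$ for $m=0,1,2,\dots$ Fix $x_0\in S$ at which $u$ and $v$ are differentiable in the sense of (Q2), and which is a Lebesgue point of $\langle\nu_x,V_2\rangle$ and of every $\langle\nu_x,\Theta_m\rangle$. Almost every point qualifies. Put $E_0:=E(u,v)(x_0)$ and $b:=\na v(x_0)$. Let $a$ be the affine approximation of $u+vb$ at $x_0$, so that $e(a)=E_0+\frac12b\otimes b$.

Take $\delta_j\to0$. For $z$ in the unit square $D$ centered at the origin, set
\[
w_j(z):=\delta_j^{-1}(U_{h_j}+Y_{h_j}b-a)(x_0+\delta_jz),\qquad \Xi_j(z):=X'_{h_j}(x_0+\delta_jz),
\]
and $\tilde r_j(z):=r_{h_j}(x_0+\delta_jz)$. If $h_j\to0$ fast enough, then $w_j\to0$ and $\tilde r_j\to0$ in $L^1(D)$, and
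\[
\int_DV_2(\Xi_j)\to\langle\nu_{x_0},V_2\rangle,\qquad\int_D\Theta_m(\Xi_j)\to\langle\nu_{x_0},\Theta_m\rangle\quad\text{for all }m.
\]
The last limits tend to zero as $m\to\infty$, so $\Xi_j$ is $2$-equiintegrable. For $\zeta\in C^\infty_c(D,[0,1])$, inequality \eqref{eq:key} gives
\[
e(\zeta w_j)\le\zeta(\Xi_j-E_0)+(\tilde r_j+|\na\zeta||w_j|)I.
\]
We extend these functions periodically and apply Lemma~\ref{lem:onesided}. By \eqref{eq:ftcone} and \eqref{eq:vitali},
\[
\ft(E_0)\le\liminf_j\int_DV_2\big(E_0+\zeta(\Xi_j-E_0)\big)\le\langle\nu_{x_0},V_2\rangle+C\sup_j\int_{\{\zeta\ne1\}}\big(1+|E_0|^2+|\Xi_j|^2\big).
\]
The last term vanishes as $|\{\zeta\neq1\}|\to0$. Together with \eqref{eq:YM1}, this proves the lower bound.

\emph{Step 3. The upper bound for smooth displacements.} Let $u,v$ be smooth with compact support in $S$. The maps $z_h:=(x'+\ep u,\sqrt\ep\,v)$ satisfy the hypotheses of Lemma~\ref{lem:recovery} with $B=E(u,v)$ and $K=0$, because $h/\sqrt\ep\to0$. The resulting $y_h$ are clamped, and $(u_h,v_h)\to(u,v)$. As $f(B,0)\le V_2(B)$, we obtain the case $P=0$ of the inequality
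\begin{equation}\label{eq:P}
\EE''(u,v)\le\int_SV_2\big(E(u,v)+P\big)\,dx'.
\end{equation}
Suppose that \eqref{eq:P} holds for some $P\in L^2(S,\Sym^2_+)$ and all such $(u,v)$. Given $\alpha\in C_c^\infty(S)$ and $\xi\in\RR^2$, we add the usual wrinkles (cf.\ \cite{CMM}):
\[
v^k:=v+\frac{\sqrt2\alpha}k\sin(k\xi\cdot x'),\qquad
u^k:=u-\frac{\sqrt2\alpha}k\sin(k\xi\cdot x')\na v-\frac{\alpha^2}{4k}\sin(2k\xi\cdot x')\,\xi.
\]
Then $(u^k,v^k)\to(u,v)$ and $E(u^k,v^k)\to E(u,v)+\frac12\alpha^2\xi\otimes\xi$ uniformly. By lower semicontinuity, \eqref{eq:P} holds for $P+\frac12\alpha^2\xi\otimes\xi$. Finite sums of such terms are dense in $L^2(S,\Sym^2_+)$, so \eqref{eq:P} holds for every $P$ in this set. Choosing $P$ optimally at each point, we get
\[
\EE''(u,v)\le\int_SV_+(E(u,v))\,dx'.
\]
We apply this to $u+k^{-1}\sum_j\zeta_j\vph_j(kx')$ and let $k\to\infty$. Here the $\vph_j$ are test functions for $V_+^{qce}$ in \eqref{eq:qce}, and they and the cut-offs $\zeta_j$ are selected exactly as in Lemma~\ref{lem:recovery}. The result is $\EE''(u,v)\le\EE_\infty(u,v)$.

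\emph{Step 4. Density.} Let $\EE_\infty(u,v)<\infty$, and extend $E:=E(u,v)$ by zero. By Lemma~\ref{lem:dens}, $E^+\in L^2$. For $\lambda<1$, the pair $\lambda(u,v)(\cdot/\lambda)$ lies in $\mathcal A_\infty$ and has compact support in $S$. Its energy is $\lambda^2\EE_\infty(u,v)+\ft(0)|S\setminus\lambda S|$. We may therefore assume that $(u,v)$ has compact support.

Jensen's inequality and $e^s(u)\le0$ give
\[
E(\rho_\delta*u,\rho_\delta*v)\le\rho_\delta*E\le\rho_\delta*E^+.
\]
Since $\ft$ is nondecreasing, the energy density of the mollified pair is at most $\ft(\rho_\delta*E)$. This function tends to $\ft(E)$ a.e., and it is bounded by the equiintegrable family $C(1+|\rho_\delta*E^+|^2)$. Step 3 and the lower semicontinuity of $\EE''$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma} for $\gamma<\infty$]
We keep the notation of Step 3 in the proof of Proposition~\ref{prop:cpt}, and fix $1<q<p$. All displacements vanish for large $|x'|$, so we may regard them as periodic in $x'$ with a large period. Put $e_h:=\sym\na_h$, and introduce the Kirchhoff--Love displacements
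\[
\KL(u,w):=(u-x_3\na w,\,w/h),\qquad e_h(\KL(u,w))=e(u)-x_3\na^2w.
\]

\emph{Step 1. Decomposition.} Let $w_h:=\rho_h*v_h$ and $\psi_h:=\vph_h-\KL(u_h,w_h)$. By \eqref{eq:GA} and the $W^{1,2}$ bound on $A_h$, the sequences $\na^2w_h$ and $(\pa_\alpha w_h-(A_h)_{3\alpha})/h$ are tame. Omitting the index $h$ on $\psi,G,A,w$, we compute for $\alpha,\beta\in\{1,2\}$
\begin{align*}
(\na_h\psi)_{\alpha\beta}&=(G-\overline G)_{\alpha\beta}+x_3\pa_{\alpha\beta}w,&
(\na_h\psi)_{3\alpha}&=G_{3\alpha}+(A_{3\alpha}-\pa_\alpha w)/h,\\
(\na_h\psi)_{\alpha3}&=G_{\alpha3}+(A_{\alpha3}+\pa_\alpha w)/h,&
(\na_h\psi)_{33}&=G_{33}+A_{33}/h.
\end{align*}
In view of \eqref{eq:symA}, $\na_h\psi_h$ is tame. The average $\overline{\psi_h}=(0,0,(v_h-w_h)/h)$ tends to zero in distributions, because $\rho$ is even. By Rellich's theorem, $\psi_h\to0$ in $L^p$.

Lemma~\ref{lem:proj} provides $\tilde u_h$, $\tilde w_h$, $\tilde\psi_h$ such that $\na\tilde u_h$, $\na^2\tilde w_h$, $\na_h\tilde\psi_h$ are $2$-equiintegrable and differ from $\na u_h$, $\na^2w_h$, $\na_h\psi_h$ by sequences tending to zero in $L^q$. After adjusting additive constants, Rellich's theorem gives
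\begin{equation}\label{eq:strong}
\tilde u_h\to u\ \text{ in }L^2(S),\qquad\tilde w_h\to v\ \text{ in }W^{1,2}(S),\qquad\tilde\psi_h\to0\ \text{ in }L^2(\Om).
\end{equation}
The sequence
\[
Z_h:=e_h\big(\KL(\tilde u_h-u,\tilde w_h-v)+\tilde\psi_h\big)
\]
is $2$-equiintegrable. Let $(\nu_x)_{x\in\Om}$ be its Young measure.

\emph{Step 2. Linearization.} By \eqref{eq:GA},
\[
\Gamma_\ep(\na_hy_h)=e_h(\vph_h)+\frac\ep{2h^2}(A_h+hG_h)^T(A_h+hG_h).
\]
By \eqref{eq:ATA} and Step 1, $\Gamma_\ep(\na_hy_h)-H-Z_h\to0$ in measure, where
\[
H:=e(u)+\frac\gamma2\na v\otimes\na v-x_3\na^2v+\frac\gamma2|\na v|^2e_3\otimes e_3\in L^2(\Om).
\]
Let $X_h$ be given by Lemma~\ref{lem:good}. Then $X_h-H-Z_h$ is $2$-equiintegrable and tends to zero in measure, hence in $L^2$. By \eqref{eq:vitali},
\begin{equation}\label{eq:YM2}
\lim_{h\to0}\EE_h(y_h)\ge\int_\Om\langle\nu_x,V(H(x)+\cdot)\rangle\,dx.
\end{equation}

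\emph{Step 3. The lower bound.} For $B,K\in\Sym^2$ and $b\in\RR^3$, set
\[
\Phi(x';B,K,b):=\int_J\langle\nu_{(x',t)},V(B+tK+b\odot e_3+\cdot)\rangle\,dt.
\]
For a.e.\ $x'$ this is continuous in $(B,K,b)$. Given a square $D\subset S$ with sides parallel to the axes and $\zeta\in C_c^\infty(D,[0,1])$, let
\[
\Psi_h:=\KL\big(\zeta(\tilde u_h-u),\zeta(\tilde w_h-v)\big)+\zeta\tilde\psi_h.
\]
By \eqref{eq:strong}, $e_h(\Psi_h)-\zeta Z_h\to0$ in $L^2$. Since $\Psi_h$ vanishes near $\pa D\times J$, the map $h^{-1}\Psi_h(hx',x_3)+x_3b$ extends to a laterally periodic $W^{1,2}$ function. By density it is admissible in \eqref{eq:cell}, whence
\[
f(B,K)\le\fint_{D\times J}V\big(B+x_3K+b\odot e_3+e_h(\Psi_h)\big)\,dx.
\]
Letting $h\to0$ and then $|D\cap\{\zeta\ne1\}|\to0$, we obtain $f(B,K)\le\fint_D\Phi(x';B,K,b)\,dx'$.

As $D$ is arbitrary, $f(B,K)\le\Phi(x';B,K,b)$ for a.e.\ $x'$. We use this for countably many triples, chosen to give a dense subset of the graph of $(B,K,b)\mapsto f(B,K)$. By the continuity of $\Phi$, the inequality then holds for all triples, outside one null set of points $x'$. Inserting it in \eqref{eq:YM2} gives the lower bound.

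\emph{Step 4. The upper bound.} For $u,v$ smooth with compact support in $S$, we apply Lemma~\ref{lem:recovery} to $z_h:=(x'+\ep u,\ep v/h)$. Here $B=e(u)+\frac\gamma2\na v\otimes\na v$ and $K=-\na^2v$, so $\EE''(u,v)\le\EE_\gamma(u,v)$. Such pairs are dense in $\mathcal A_\gamma$ for the $W^{1,2}\times W^{2,2}$ norm. The functional $\EE_\gamma$ is upper semicontinuous for this norm, by Lemma~\ref{lem:dens}(ii) and Fatou's lemma. The inequality therefore extends to $\mathcal A_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The competitor $(x',hx_3)$ shows that $m_h\le C$. Since $1/p<1$, Proposition~\ref{prop:cpt} shows that $m_h\ge-C$ and that almost minimizers have bounded energy. Their displacements thus have a limit point $(u,v)\in\mathcal A_\gamma$. As $\mathscr L$ is continuous on $L^1$, Theorem~\ref{thm:gamma} gives, along the corresponding subsequence,
\[
(\EE_\gamma-\mathscr L)(u,v)\le\liminf m_h\le\limsup m_h\le\inf(\EE_\gamma-\mathscr L).
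\]
This applies to every subsequence, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
Let $E_1,E_2\in\Sym^2$. If $\det(E_1-E_2)\le0$, then $E_1-E_2$ has the form $a\odot b$, and $\ft$ is convex on the segment $[E_1,E_2]$. Otherwise $E_1-E_2$ is definite, and $\ft$ is monotone on the segment. In both cases its maximum there is attained at an endpoint, so the sublevel sets are convex. Since $\ft=0$ on $\mathcal M'$ and $\ft$ is nondecreasing, it vanishes on $\conv\mathcal M'-\Sym^2_+$.

Conversely, let $\ft(E)=0$, and take $Z_j\in\mathcal C$ with $\int_\TT V_2(E+Z_j)\to0$. By continuity and coercivity, $\dist(\cdot,\mathcal M')\le\kappa+C_\kappa V_2$ for every $\kappa>0$. Hence the distance of $E+\int_\TT Z_j$ from $\conv\mathcal M'$ tends to zero. As $\int_\TT Z_j\ge0$ and $\conv\mathcal M'-\Sym^2_+$ is closed, this set contains $E$.
\end{proof}

\section{Bending of free plates}\label{sec:bending}

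For a homogeneous single-well material, the best in-plane stretching is $B=0$. With several wells the best $B$ depends on the curvature, and the recovery sequence has to produce it. The next lemma shows that this is possible where the plate is curved. It is a variant of a construction in \cite{Sch07}, and we prove it by duality.

\begin{lemma}\label{lem:membrane}
Let $z\in\mathcal I\cap C^\infty(\overline S,\RR^3)$, and let $B\in L^2(S,\Sym^2)$ be constant on $\{K_z=0\}$. Then $B$ is an $L^2$ limit of fields $e(a)+\alpha K_z$, with $a\in C^\infty(\overline S,\RR^2)$ and $\alpha\in C^\infty(\overline S)$.
\end{lemma}

\begin{proof}
Constants have the form $e(a)$, so we may assume $B=0$ on $\{K_z=0\}$. Let $\sigma\in L^2(S,\Sym^2)$ be orthogonal to all the given fields. It suffices to show that $\sigma=0$ on $\{K_z\neq0\}$.

Extended by zero, $\sigma$ is divergence-free in $\RR^2$. Hence $\sigma=\cof\na^2\chi$ for a continuous $\chi\in W^{2,2}_{\rm loc}(\RR^2)$. Since $\RR^2\setminus\overline S$ is connected, we can normalize $\chi$ to vanish outside $S$. We also have $\sigma:K_z=0$. On $\{K_z\ne0\}$ this reads $\na^2\chi\,\tau\cdot\tau=0$, where the unit vector $\tau$ spans $\ker K_z$.

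By (Q5), this open set is smoothly foliated by segments in direction $\tau$ with both ends on $\pa S$. In each foliation chart, $\chi$ is affine on almost every leaf, and so on every leaf by continuity. It is thus affine on each segment and zero at its ends. Hence $\chi=0$ on $\{K_z\ne0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bending}]
\emph{Compactness.} Let $\EE_h(y_h)\le C$. By Lemma~\ref{lem:rot}, a subsequence of $\widehat R_h$ converges locally in $L^2$ to some $R\in W^{1,2}(S,SO(3))$, and $\na_hy_h\to R$ in measure. Since $|\na_hy_h|\le\sqrt3+d_h$ and $d_h\to0$ in $L^p$, the latter convergence holds in $L^p(\Om)$. Thus, up to constants, $y_h\to z$ in $W^{1,p}$, where $z\in\mathcal I$ and $R=(\na z,n)$.

\emph{Lower bound.} We identify the limiting strain as in \cite{FJM02}. Fix $S'\Subset S$. The fields $G_h:=(\widehat R_h^T\na_hy_h-I)/h$ are bounded in $L^p(S'\times J)$; let $G$ be a weak limit. For $\alpha=1,2$,
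\[
\widehat R_h\big(G_h(x',t+s)-G_h(x',t)\big)e_\alpha=\pa_\alpha\int_t^{t+s}\frac1h\pa_3y_h\,dx_3\to s\,\pa_\alpha n
\]
in distributions. Since $\widehat R_h\to R$ boundedly in measure, we conclude that $\sym G'=B(x')+x_3K_z(x')$ for some $B$.

Let $X_h$ be given by Lemma~\ref{lem:good}. We have $\Gamma_h(\na_hy_h)=\sym G_h+\frac h2G_h^TG_h$. Hence $X_h-\sym G_h\to0$ in measure, and then in $L^1$. The function $\widehat V_2$ is convex and nonnegative, and $V(X)\ge\widehat V_2(X')$. Therefore
\[
\liminf_{h\to0}\EE_h(y_h)\ge\int_{S'\times J}\widehat V_2(B+x_3K_z)\,dx\ge\int_{S'}\fb(K_z)\,dx'.
\]
It remains to let $S'\uparrow S$.

\emph{Upper bound.} The function $\fb$ is convex with quadratic growth, so the limit functional is continuous on $\mathcal I$ for the $W^{2,2}$ norm. The dilations $\lambda^{-1}z(\lambda\,\cdot)$, $\lambda<1$, converge to $z$ as $\lambda\to1$, and they are defined on smooth domains containing $\overline S$. By (Q4) we may therefore assume that $z\in C^\infty(\overline S,\RR^3)$.

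Choose a bounded measurable field $B$, constant on $\{K_z=0\}$, such that $B(x')$ is optimal in the definition of $\fb(K_z(x'))$. For smooth $a$ and $\alpha$, let
\[
z_h:=z+h(\na z\,a+\alpha n).
\]
Since $\pa_iz\cdot\pa_{jk}z=0$, Lemma~\ref{lem:recovery} applies with stretching $e(a)+\alpha K_z$ and curvature $K_z$. The upper $\Gamma$-limit at $z$ is thus at most $\int_Sf(e(a)+\alpha K_z,K_z)\,dx'$. By Lemma~\ref{lem:membrane} and \eqref{eq:fconvex}, this can be made arbitrarily close to
\[
\int_Sf(B,K_z)\,dx'=\int_S\fb(K_z)\,dx'.\qedhere
\]
\end{proof}

\section{Appendix}

\subsection{Quoted results}\label{sub:quoted}
Besides standard facts on Young measures and Fourier multipliers, we use the following.

\smallskip
(Q1) \cite[Lemma~3.1]{ADD}. Let $\omega\subset\RR^3$ be a bounded Lipschitz domain. For every $y\in W^{1,p}(\omega,\RR^3)$ there is $R\in SO(3)$ with
\[
\int_\omega g_p(|\na y-R|)\le C\int_\omega g_p(\dist(\na y,SO(3))).
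\]
The constant is unchanged by translations and dilations of $\omega$.

\smallskip
(Q2) \cite{ACD}. Bounded sequences in $BD(\RR^2)$ with supports in a fixed bounded set are precompact in $L^1$. If $u\in BD(\RR^2)$, then for a.e.\ $x_0$ there is an affine map $a$ with $e(a)=e(u)(x_0)$ and $\delta^{-3}\int_{B_\delta(x_0)}|u-a|\to0$ as $\delta\to0$. The same holds for $W^{1,1}$ functions, with the full gradient.

\smallskip
(Q3) \cite[Chapters 5, 6 and 9]{Dac}, \cite[Appendix]{ABK}. Let $\Phi:\Sym^k\to[0,\infty)$ be continuous with at most quadratic growth. Its quasiconvex envelope on linear strains is
\begin{equation}\label{eq:qce}
\Phi^{qce}(E)=\inf\Big\{\int_{(0,1)^k}\Phi(E+e(\vph)):\ \vph\in C^\infty(\RR^k,\RR^k)\text{ is $\mathbb Z^k$-periodic}\Big\}.
\end{equation}
It is continuous, and convex in the directions $a\odot b$. If $w$ is smooth on a closed cube $D$, then
\[
\inf_{\psi\in W^{1,2}_0(D,\RR^k)}\int_D\Phi(e(w+\psi))\le\int_D\Phi^{qce}(e(w)).
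\]

\smallskip
(Q4) \cite{Ho11}. On a smooth bounded planar domain, the isometric immersions into $\RR^3$ that are smooth up to the boundary are strongly dense among those of class $W^{2,2}$.

\smallskip
(Q5) \cite[Section 5-8]{dC}. Let $z$ be a smooth isometric immersion of $S$. The integral curves of $\ker K_z$ in $\{K_z\neq0\}$ are straight segments. They do not accumulate at points of $S$ where $K_z=0$, and hence extend to $\pa S$ in both directions.

\subsection{Truncation}
The following two lemmas adapt \cite[Section~5]{ABK} and \cite{FM} to tame sequences. The reflection argument is taken from \cite{BZ}. We fix $1<q<p$.

\begin{lemma}\label{lem:trunc}
Let $X_h$ be tame on a set of finite measure. Along a subsequence, if $\Lambda_h\to\infty$ slowly enough, then $X_h1_{\{|X_h|\le\Lambda_h\}}$ is $2$-equiintegrable and differs from $X_h$ by a sequence tending to zero in $L^q$.
\end{lemma}

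\begin{proof}
We may assume that $m_\Lambda:=\lim_h\int\min\{|X_h|,\Lambda\}^2$ exists for every integer $\Lambda$. By tameness, $m:=\sup_\Lambda m_\Lambda$ is finite. If $\Lambda_h\to\infty$ slowly enough, then $\int\min\{|X_h|,\Lambda_h\}^2\to m$. Hence
\[
\int\big(\min\{|X_h|,\Lambda_h\}^2-\Lambda^2\big)_+\to m-m_\Lambda,
\]
which is small for large $\Lambda$. This gives the equiintegrability. The last claim follows from the $L^p$ bound and H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $\theta_h$ be periodic in $x'$ with a fixed period, and let $\mathcal D\theta_h$ be tame. Here $\mathcal D$ is $\na$ or $\na^2$ for functions on $\RR^2$, or $\mathcal D=\na_h$ for functions on $\RR^2\times J$. Along a subsequence there are $\tilde\theta_h$, with the same period, such that $\mathcal D\tilde\theta_h$ is $2$-equiintegrable and $\mathcal D(\tilde\theta_h-\theta_h)\to0$ in $L^q$.
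\end{lemma}

\begin{proof}
Let $\mathcal D=\na$ or $\na^2$, and let $\Pi$ be the orthogonal projection onto the range of $\mathcal D$ on periodic functions. It is a Fourier multiplier, bounded on $L^r$ for $1<r<\infty$. Define $\tilde\theta_h$ by $\mathcal D\tilde\theta_h:=\Pi T_h$, where $T_h$ is the truncation of $\mathcal D\theta_h$ from Lemma~\ref{lem:trunc}. Then
\[
\mathcal D(\tilde\theta_h-\theta_h)=\Pi(T_h-\mathcal D\theta_h)\to0\quad\text{in }L^q.
\]
For each $\kappa>0$, the sequence $T_h$ is the sum of a sequence bounded in $L^4$ and one of $L^2$ norm at most $\kappa$. The same is true of $\Pi T_h$, which is therefore $2$-equiintegrable.

For $\mathcal D=\na_h$, extend $(x',s)\mapsto\theta_h(x',s/h)$ from $|s|<h/2$ to a $2h$-periodic function of $s$ by reflections. We apply the preceding argument to its gradient, on a three-dimensional torus whose third side is a multiple of $2h$ close to $1$. The bounds on $\Pi$ are uniform in $h$, and both the truncation and $\Pi$ preserve $2h$-periodicity. Averages of nonnegative functions over the layer $|s|<h/2$ are then at most twice their averages over the torus. Restricting to this layer and rescaling gives $\tilde\theta_h$.
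\end{proof}

\subsection{Properties of the limiting densities}

\begin{lemma}\label{lem:dens}
The following statements hold.
\begin{itemize}
\item[(i)] The function $\ft$ satisfies \eqref{eq:ftcone}. It is nondecreasing, and
\[
c|E^+|^2-C\le\ft(E)\le C(1+|E^+|^2).
\]
\item[(ii)] The function $f$ is upper semicontinuous. Moreover,
\[
0\le f(B,K)\le C(1+|B|^2+|K|^2),\qquad f(B,0)\le V_2(B).
\]
\item[(iii)] If $V^{qce}$ is convex, then \eqref{eq:fconvex} holds.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By coercivity, the minimizers in the definitions of $V_2$ and $V_+$ are locally bounded, so both functions are continuous. Fix a smooth periodic $\vph$. Measurable selection and mollification show that the infimum of $\int_\TT V_2(E+e(\vph)+P)$ over smooth $P\ge0$ equals $\int_\TT V_+(E+e(\vph))$. With \eqref{eq:qce}, this gives \eqref{eq:ftcone}.

Since $\Sym^2_++\mathcal C\subset\mathcal C$, the function $\ft$ is nondecreasing, and $\ft(E)\le V_2(E^+)$. For $Z\in\mathcal C$ we have $\int_\TT Z\ge0$, whence $\int_\TT|E+Z|^2\ge|E^+|^2$. The lower bound follows from the coercivity of $V_2$.

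(ii) The function $f$ is an infimum of continuous functions. The bounds are obtained with $\psi=0$ and $\psi=x_3b$.

(iii) On each layer, $e(\psi)'$ has mean zero. Since $V(X)\ge\widehat V_2(X')$, Jensen's inequality gives $f(B,K)\ge\int_J\widehat V_2(B+tK)\,dt$. For the converse, let $b\in C^\infty(\overline J,\RR^3)$ and
\[
w(x):=\Big(Bx'+x_3Kx',\,-\tfrac12Kx'\cdot x'\Big)+\int_0^{x_3}b(t)\,dt,
\]
so that $e(w)=B+x_3K+b(x_3)\odot e_3$. For $\psi\in W^{1,2}_0((0,1)^2\times J,\RR^3)$, the periodic extension of $\psi+\int_0^{x_3}b$ is admissible in \eqref{eq:cell} by density. By (Q3),
\[
f(B,K)\le\int_JV^{qce}\big(B+tK+b(t)\odot e_3\big)\,dt.
\]
Taking the infimum over $b$ concludes the proof.
\end{proof}

\end{document}
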